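\documentclass[envcountsame,runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\semv}[1]{\llbracket #1\rrbracket^{\mathsf v}}
\newcommand{\esub}[2]{[#1{\leftarrow}#2]}     % explicit substitution
\newcommand{\isub}[2]{\{#1{\leftarrow}#2\}}   % meta-level substitution
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\hole}{\langle\cdot\rangle}
\newcommand{\cmd}[2]{\langle #1\mid #2\rangle}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\lfire}{\lambda_{\mathsf{fire}}}
\newcommand{\lvsub}{\lambda_{\mathsf{vsub}}}
\newcommand{\lker}{\lambda_{\mathsf{vsub}_k}}
\newcommand{\lshuf}{\lambda_{\mathsf{shuf}}}
\newcommand{\lvseq}{\lambda_{\mathsf{vseq}}}

\begin{document}
\title{Counting Down Open Call-by-Value}
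\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Weak call-by-value evaluation can be extended to open terms in several ways.
Accattoli and Guerrieri proved that four of them, the fireball, value
substitution, shuffling, and value sequent calculi, terminate on the same terms
and in precisely related numbers of steps. We give a short proof of their
theorem, including the step counts. Each term receives a cost, read off a Scott
model with a step counter in which all free variables denote one inert point.
In each calculus, a rewriting step lowers the cost by an amount that depends only
on the rule, and normal forms have finite cost. The theorem follows by adding up.
The proof uses no confluence property, no simulation between calculi, and no
type system.
\end{abstract}

\section{Introduction}

In Plotkin's call-by-value (CBV) $\lambda$-calculus \cite{Plo75}, a redex fires
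only if its argument is a value. On open terms this may stop evaluation too
early. With $\delta:=\lambda x.xx$, the term $((\lambda y.\delta)(zz))\delta$ is
normal because $zz$ is not a value, although it ought to diverge like
$\delta\delta$. Four well-known calculi repair the defect: the fireball calculus
$\lfire$ \cite{PR99,GL02,AS15}, the value substitution calculus $\lvsub$
\cite{AP12}, the shuffling calculus $\lshuf$ \cite{CG14}, and the value sequent
calculus $\lvseq$, a fragment of a calculus of Curien and Herbelin \cite{CH00}.

Accattoli and Guerrieri \cite{AG16} showed that, under weak evaluation, the four
present a single notion, which they named \emph{Open CBV}. Termination is the
same in all of them, and so are suitable counts of steps. This is the result
that we reprove. It is stated in full as Theorem~\ref{thm:main}.

\paragraph{The Existing Arguments.} Two methods are available.
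\begin{enumerate}
\item \emph{Simulations}: the proof in \cite{AG16} builds four simulations and
studies the image of normal forms under each. It needs strong confluence of three
calculi, a structural equivalence that is a strong bisimulation, an analysis of
unfolding, and a postponement lemma. For $\lshuf$ it imports from \cite{CG14}
both confluence and the equivalence of weak and strong normalization.

\item \emph{Multi Types}: following de Carvalho \cite{dC18} and Ehrhard
\cite{Ehr12}, non-idempotent intersection types characterize termination and
count steps in $\lshuf$ \cite{Gue18} and in $\lvsub$ \cite{AG22,KV22}. Calculi
characterized by the same types are termination equivalent. This method of Kesner
\cite{Kes16} was recently applied to variants of $\lvsub$ by Barenbaum, Kesner,
and Milicich \cite{BKM26}. It rests on splitting, substitution, and
anti-substitution lemmas for type derivations, on subject reduction and
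expansion, and, for exact counts, on an analysis of minimal derivations.
Moreover, Ehrhard's types are not invariant under the rules of $\lfire$, so that
\cite{AG18} has to pass to a split variant of that calculus. We know of no proof
of the whole theorem along these lines.
\end{enumerate}

\paragraph{One Invariant.} We define a number
$\cost_\theta(t)\in\mathbb N\cup\{\infty\}$ without reference to any reduction.
The parameter $\theta\in\{0,1\}$ says whether the substitution of a value is
charged for. For each calculus we then check three facts.
\begin{enumerate}
\item \emph{Steps}: a step lowers the cost by exactly the weight of its rule:
\[
\begin{array}{c|c|cc|cc|cc}
 & \lfire & \multicolumn{2}{c|}{\lvsub} & \multicolumn{2}{c|}{\lshuf}
 & \multicolumn{2}{c}{\lvseq}\\
\text{rule} & \beta_f & \ \m\ & \ \e\ & \beta_v & \ \sigma\
 & \ \bar\lambda\ & \ \tilde\mu\ \\ \hline
\text{weight}\ & \ 1\ (\text{for }\theta=0)\ & 1 & \theta & \ 1+\theta\ & 0
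 & 1 & \theta
\end{array}
\]
\item \emph{Normal Forms}: their cost is $0$, except in $\lshuf$, where it is
finite and does not depend on $\theta$.
\item \emph{Free Steps}: steps of weight $0$ cannot go on forever.
\end{enumerate}
Hence a term terminates exactly when its cost is finite, whatever the calculus,
and $\cost_0$ and $\cost_1$ determine the step counts. At no point do we examine
how two steps interact, which is where most of the case analyses of \cite{AG16}
come from. The only result used without proof is the textbook fact that
recursive domain equations have solutions. Any solution will do, and we need
neither an adequacy theorem nor a logical relation.

\paragraph{Origins of the Ideas.} The interpretation is an instance of Moggi's
monadic semantics \cite{Mog89}. Counting steps with a monad is standard in cost
analysis, see \cite{DLR15,KMLD20,NSH24}. Setting aside a summand of the domain
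for stuck terms is familiar from untyped normalization by evaluation \cite{FR04}
and from the accumulators of \cite{GL02}. Here that summand is a single point.
Exact and separate counts that ignore stuck applications are the theme of tight
typings \cite{AGK18,KV22}, and our \emph{prices} play a role similar to their
tight constants. Our contribution is to combine these ideas into one model that
measures all four calculi, $\lfire$ included, and to derive the theorem from it.

\paragraph{Road Map.} Sect.~\ref{sect:calculi} gives the calculi and the theorem,
and Sect.~\ref{sect:model} the model. Sect.~\ref{sect:three} deals with $\lvsub$,
$\lfire$, and $\lshuf$, and Sect.~\ref{sect:seq} with $\lvseq$.
Appendix~\ref{app:background} fixes the background on rewriting and domains.
Appendix~\ref{app:proofs} contains all the proofs.

\section{The Calculi and the Theorem}\label{sect:calculi}

The calculi are those of \cite{AG16}. The set $\Lambda$ of terms is given by
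$t,u,s::=v\mid tu$, where the \emph{values} are $v::=x\mid\lambda x.t$. A
\emph{$\beta$-redex} is a term $(\lambda x.t)u$. Expressions may be open and are
taken up to $\alpha$-equivalence, so the freshness conditions below can always
be met. Capture-avoiding substitution is written $t\isub xu$. We write $|d|$ for
the length of a derivation $d$, and $|d|_{\mathsf r}$ for its number of
$\mathsf r$-steps.

\subsection{The Fireball Calculus $\lfire$}
\emph{Fireballs} and \emph{inert terms} are defined by $f::=\lambda x.t\mid i$
and $i::=x\mid if$. Reduction on $\Lambda$ is the closure of
\[ (\lambda x.t)f\mapsto_{\beta_f}t\isub xf \]
under the contexts $W::=\hole\mid tW\mid Wt$.

\subsection{The Value Substitution Calculus $\lvsub$ and its Kernel $\lker$}
The set $\Lambda_{\mathsf{vsub}}\supseteq\Lambda$ has one more constructor, the
\emph{explicit substitution} (ES) $t\esub xu$, which binds $x$ in $t$. With
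$L::=\hole\mid L\esub xu$, the rules are
\[
L\plug{\lambda x.t}u\mapsto_\m L\plug{t\esub xu}
\qquad\qquad
t\esub x{L\plug v}\mapsto_\e L\plug{t\isub xv},
\]
where $L$ binds no free variable of $u$ in the first rule, and none of $t$ in the
second. They are closed under
$E::=\hole\mid tE\mid Et\mid E\esub xu\mid t\esub xE$.

A \emph{kernel term} is a term of $\Lambda_{\mathsf{vsub}}$ in which the argument
of every application is a value. Both rules preserve this property, and $\lker$
is the restriction of $\lvsub$ to kernel terms. The translation $t^+$ into the
kernel commutes with all constructors but application, where
$(tu)^+:=(t^+x)\esub x{u^+}$ with $x$ fresh.

\subsection{The Shuffling Calculus $\lshuf$}
Reduction on $\Lambda$ is the closure of
\begin{align*}
(\lambda x.t)v&\mapsto_{\beta_v}t\isub xv\\
((\lambda x.t)u)s&\mapsto_{\sigma_1}(\lambda x.ts)u && x\notin\fv(s)\\
v((\lambda x.t)u)&\mapsto_{\sigma_3}(\lambda x.vt)u && x\notin\fv(v)
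\end{align*}
under the \emph{balanced contexts} $B::=\hole\mid tB\mid Bt\mid(\lambda x.B)t$.
A $\sigma$-step is a $\sigma_1$- or a $\sigma_3$-step.

\subsection{The Value Sequent Calculus $\lvseq$}
\emph{Commands}, \emph{values}, and \emph{environments} are given by
\[
c::=\cmd ve\qquad v::=x\mid\lambda x.c\qquad
e::=\epsilon\mid\tilde\mu x.c\mid v\cdot e,
\]
where $\tilde\mu x.c$ binds $x$. Appending an environment $e$ is defined, for
$x\notin\fv(e)$, by
\begin{align*}
\cmd v{e'}@e&:=\cmd v{e'@e} & \epsilon@e&:=e\\
(v\cdot e')@e&:=v\cdot(e'@e) & (\tilde\mu x.c)@e&:=\tilde\mu x.(c@e).
\end{align*}
Reduction is the closure of
\[
\cmd{\lambda x.c}{v\cdot e}\mapsto_{\bar\lambda}\cmd v{(\tilde\mu x.c)@e}
\qquad\qquad
\cmd v{\tilde\mu x.c}\mapsto_{\tilde\mu}c\isub xv
\]
under $C::=\hole\mid\cmd v{v_1\cdot\ldots\cdot v_n\cdot\tilde\mu x.C}$, with
$n\ge0$. Kernel terms are translated to commands by
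\[
\underline v:=\cmd{v^\bullet}\epsilon\qquad
\underline{tv}:=\underline t@(v^\bullet\cdot\epsilon)\qquad
\underline{t\esub xu}:=\underline u@\tilde\mu x.\underline t,
\]
where $x^\bullet:=x$ and $(\lambda x.t)^\bullet:=\lambda x.\underline t$.

\subsection{The Equivalence}
The following statement gathers the five corollaries of
\cite[Sects.~3--4]{AG16}, in the form that applies to all normalizing
derivations.

\begin{theorem}[Quantitative Termination Equivalence]\label{thm:main}
In each of the calculi, normalizable and strongly normalizable expressions
coincide. Moreover:
\begin{enumerate}
\item If $t\in\Lambda$ is normalizable in one of $\lfire$, $\lvsub$, $\lshuf$,
then it is so in all three. Any normalizing derivations $d_1,d_2,d_3$ from $t$ in
these respective calculi satisfy
\[
|d_1|=|d_2|_\m,\qquad |d_3|_{\beta_v}=|d_2|_\e,\qquad |d_1|\le|d_2|\le2|d_1|.
\]
In particular, $|d_3|_{\beta_v}$ depends only on $t$.
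\item A term $t\in\Lambda_{\mathsf{vsub}}$ is normalizable in $\lvsub$ iff $t^+$
is normalizable in $\lker$. Any normalizing derivations $d$ from $t$ and $d'$
from $t^+$ satisfy $|d|_\m=|d'|_\m$.
\item A kernel term $t$ is normalizable in $\lker$ iff $\underline t$ is
normalizable in $\lvseq$. Any normalizing derivations $d$ from $t$ and $d'$ from
$\underline t$ satisfy $|d|_\m=|d'|_{\bar\lambda}$ and
$|d|_\e=|d'|_{\tilde\mu}$, hence $|d|=|d'|$.
\end{enumerate}
\end{theorem}

\section{A Model that Counts Steps}\label{sect:model}

Fix $\theta\in\{0,1\}$. Unless a value of $\theta$ is specified, statements hold
for both.

\paragraph{The Domains.} Choose cpos of \emph{semantic values}, \emph{results},
\emph{computations}, and \emph{functions} such that
\begin{equation}\label{eq:domain}
\mathbf V=\{\star\}+\mathbf F\qquad
\mathbf R=\mathbf V\times\{0,\theta\}\qquad
\mathbf C=(\mathbb N\times\mathbf R)_\bot\qquad
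\mathbf F\cong[\mathbf V\to\mathbf C].
\end{equation}
They exist (Appendix~\ref{app:background}), and we leave the isomorphism
implicit. The point $\star$ stands for everything inert. A computation is either
$\bot$ or a pair $(n,r)$ of a counter and a result. A result $(a,p)$ is a
semantic value $a$ with a \emph{price} $p$, to be paid when $a$ is bound to a
variable. Values will have price $\theta$. Stuck applications will have price
$0$, because $\lvsub$ never substitutes them.

We put $\ret(r):=(0,r)$, $n+\bot:=\bot$, and $n+(k,r):=(n+k,r)$. Running
$\alpha\in\mathbf C$ and passing its result to $K\colon\mathbf R\to\mathbf C$ is
written
\[
(r\Leftarrow\alpha;\ K(r)):=
\begin{cases}\bot&\text{if }\alpha=\bot,\\ n+K(r_0)&\text{if }\alpha=(n,r_0).\end{cases}
\]
The following laws are immediate, since $(\mathbb N,+,0)$ is a commutative monoid
and $\bot$ is absorbing.
\begin{gather*}
(r\Leftarrow\ret(r_0);\ K(r))=K(r_0)\qquad\quad
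(r\Leftarrow\alpha;\ \ret(r))=\alpha\tag{U}\\
(r'\Leftarrow(r\Leftarrow\alpha;\ K(r));\ K'(r'))
=(r\Leftarrow\alpha;\ r'\Leftarrow K(r);\ K'(r'))\tag{A}\\
(r\Leftarrow\alpha;\ r'\Leftarrow\alpha';\ K(r,r'))
=(r'\Leftarrow\alpha';\ r\Leftarrow\alpha;\ K(r,r'))\tag{C}\\
(r\Leftarrow n+\alpha;\ K(r))=n+(r\Leftarrow\alpha;\ K(r))
=(r\Leftarrow\alpha;\ n+K(r))\tag{T}
\end{gather*}

\paragraph{The Interpretation.} Applying $\star$ is free. Applying a function
$\varphi\in\mathbf F$ costs one unit, plus the price of the argument:
\[
\app(\star,r):=\ret(\star,0)\qquad\qquad\app(\varphi,(a,p)):=1+p+\varphi(a).
\]
A \emph{valuation} $\rho$ maps variables to $\mathbf V$. For values $v$ and terms
$t$ of $\Lambda_{\mathsf{vsub}}$ we define $\semv v_\rho\in\mathbf V$ and
$\sem t_\rho\in\mathbf C$ by
\begin{align*}
\semv x_\rho&:=\rho(x)\qquad\qquad
\semv{\lambda x.t}_\rho:=(a\mapsto\sem t_{\rho[x\mapsto a]})\\
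\sem v_\rho&:=\ret(\semv v_\rho,\theta)\\
\sem{tu}_\rho&:=((b,q)\Leftarrow\sem t_\rho;\ r\Leftarrow\sem u_\rho;\ \app(b,r))\\
\sem{t\esub xu}_\rho&:=((a,p)\Leftarrow\sem u_\rho;\ p+\sem t_{\rho[x\mapsto a]}).
\end{align*}
All the operations involved are continuous. By induction on $t$, then,
$\sem t_\rho$ is well defined, is continuous in $\rho$, and depends only on the
restriction of $\rho$ to $\fv(t)$.

\begin{definition}[Cost]
Let $\rho_\star$ map every variable to $\star$. We set $\cost_\theta(t):=n$ if
$\sem t_{\rho_\star}=(n,r)$ for some $r$, and $\cost_\theta(t):=\infty$ if
$\sem t_{\rho_\star}=\bot$.
\end{definition}

Write $t\rhd_nu$ if $\sem t_\rho=n+\sem u_\rho$ for all $\rho$, and $t\approx u$
for $t\rhd_0u$. Thus $t\rhd_nu$ implies $\cost_\theta(t)=n+\cost_\theta(u)$.

Two lemmas contain what we need to know about the model. The first applies to
every value $u$. It also applies to terms that merely behave as values at the
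given valuation, and this is what will accommodate fireballs.

\begin{lemma}[Substitution]\label{l:subst}
If $\sem u_\rho=\ret(a,\theta)$, then
$\sem{t\isub xu}_\rho=\sem t_{\rho[x\mapsto a]}$.
\end{lemma}

\begin{lemma}[Equations of the Model]\label{l:eq}\hfill
\begin{enumerate}
\item \emph{Firing}: $(\lambda x.t)u\rhd_1t\esub xu$ and
$t\esub xv\rhd_\theta t\isub xv$.
\item \emph{Floating}: if $G$ is one of $\hole s$, $s\hole$, $s\esub y\hole$, and
$x\notin\fv(s)$, then $G\plug{t\esub xu}\approx G\plug t\esub xu$.
\item \emph{Contexts}: if $t\rhd_nu$, then $E\plug t\rhd_nE\plug u$ and
$B\plug t\rhd_nB\plug u$.
\end{enumerate}
\end{lemma}

For example, Point~1 gives $\delta\delta\rhd_{1+\theta}\delta\delta$, which
forces $\cost_\theta(\delta\delta)=\infty$. With $I:=\lambda x.x$ one computes
$\cost_\theta(I(I(zz)))=2+\theta$. Accordingly, this term normalizes in two
$\beta_f$-steps in $\lfire$, in two $\m$-steps and one $\e$-step in $\lvsub$, and
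with one $\beta_v$-step in $\lshuf$.

\section{Quantitative Equivalence of $\lvsub$, $\lfire$, and $\lshuf$}
\label{sect:three}

\paragraph{The Common Argument.} Every calculus is compared with the cost by
means of the same elementary observation.

\begin{lemma}[Countdown]\label{l:count}
Consider a rewriting system whose steps carry weights in $\mathbb N$, with no
infinite sequence of steps of weight $0$. Let $\kappa$ be a map into
$\mathbb N\cup\{\infty\}$ that is finite on normal forms and satisfies
$\kappa(t)=w+\kappa(u)$ for every step $t\to u$ of weight $w$. Then $t$ is
normalizable iff $t$ is strongly normalizable iff $\kappa(t)<\infty$.
\end{lemma}

When the conclusion holds, we say that $\kappa$ \emph{characterizes termination}.

\subsection{The Cost in $\lvsub$}

Rewriting at a distance amounts to floating the list $L$ outwards, which is free,
and then firing. In a normal form, every application outside abstractions is
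stuck and every ES there holds a result of price $0$, so nothing is charged.

\begin{lemma}[Steps and Normal Forms of $\lvsub$]\label{l:vsub}\hfill
\begin{enumerate}
\item \emph{Steps}: $t\to_\m u$ implies $t\rhd_1u$, and $t\to_\e u$ implies
$t\rhd_\theta u$.
\item \emph{Normal Forms}: if $t$ is normal, then $\cost_\theta(t)=0$.
\item \emph{Free Steps}: there is no infinite sequence of $\e$-steps.
\end{enumerate}
\end{lemma}

\begin{proposition}[Measuring $\lvsub$]\label{p:vsub}
Each of $\cost_0$ and $\cost_1$ characterizes termination in $\lvsub$. Every
normalizing derivation $d$ from $t\in\Lambda_{\mathsf{vsub}}$ satisfies
$\cost_\theta(t)=|d|_\m+\theta|d|_\e$.
\end{proposition}

\subsection{The Cost in $\lfire$}

The fireball rule does not hold at every valuation: the step
$(\lambda y.I)(xx)\to_{\beta_f}I$ erases a divergent argument if $x$ denotes
$\delta$. But the contexts of $\lfire$ bind no variable, so only $\rho_\star$
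matters. At that valuation, and for $\theta=0$, an inert term has the same
interpretation as a variable, and Lemma~\ref{l:subst} applies to it.

\begin{lemma}[Steps and Normal Forms of $\lfire$]\label{l:fire}
Let $\theta=0$.
\begin{enumerate}
\item \emph{Fireballs}: $\sem f_{\rho_\star}=\ret(a,0)$ for some $a$, with
$a=\star$ if $f$ is inert.
\item \emph{Steps}: $t\to_{\beta_f}u$ implies
$\sem t_{\rho_\star}=1+\sem u_{\rho_\star}$.
\item \emph{Normal Forms}: if $t$ is normal, then $\cost_0(t)=0$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Measuring $\lfire$]\label{p:fire}
The map $\cost_0$ characterizes termination in $\lfire$. Every normalizing
derivation $d$ from $t\in\Lambda$ satisfies $\cost_0(t)=|d|$.
\end{proposition}

\subsection{The Cost in $\lshuf$}

Normal forms of $\lshuf$ may retain $\beta$-redexes, and the model charges one
unit for each. Let $k(t)$ count the $\beta$-redexes in balanced position:
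$k(v):=0$, $k((\lambda x.s)u):=1+k(s)+k(u)$, and $k(su):=k(s)+k(u)$ if $s$ is not
an abstraction. This remainder cancels in the difference $\cost_1-\cost_0$.

\begin{lemma}[Steps and Normal Forms of $\lshuf$]\label{l:shuf}\hfill
\begin{enumerate}
\item \emph{Steps}: $t\to_{\beta_v}u$ implies $t\rhd_{1+\theta}u$, and
$t\to_\sigma u$ implies $t\approx u$.
\item \emph{Normal Forms}: if $t$ is normal, then $\cost_\theta(t)=k(t)$.
\item \emph{Free Steps}: there is no infinite sequence of $\sigma$-steps.
\end{enumerate}
\end{lemma}

\begin{proposition}[Measuring $\lshuf$]\label{p:shuf}
The map $\cost_0$ characterizes termination in $\lshuf$. Every derivation $d$
from $t\in\Lambda$ to a normal form $u$ satisfies
$\cost_\theta(t)=(1+\theta)|d|_{\beta_v}+k(u)$.
\end{proposition}

\begin{corollary}[Equivalence of $\lfire$, $\lvsub$, and $\lshuf$]\label{c:three}
Point~1 of Theorem~\ref{thm:main} holds.
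\end{corollary}

\section{Quantitative Equivalence of $\lvsub$, $\lker$, and $\lvseq$}
\label{sect:seq}

\subsection{The Cost in $\lvseq$}

We use the same domains. A command denotes a computation, and an environment
denotes a continuous map $\mathbf R\to\mathbf C$:
\begin{align*}
\semv x_\rho&:=\rho(x)\qquad\qquad
\semv{\lambda x.c}_\rho:=(a\mapsto\sem c_{\rho[x\mapsto a]})\\
\sem{\cmd ve}_\rho&:=\sem e_\rho(\semv v_\rho,\theta)\\
\sem\epsilon_\rho(r)&:=\ret(r)\\
\sem{\tilde\mu x.c}_\rho(a,p)&:=p+\sem c_{\rho[x\mapsto a]}\\
\sem{v\cdot e}_\rho(b,q)&:=(r\Leftarrow\app(b,(\semv v_\rho,\theta));\ \sem e_\rho(r)).
\end{align*}
As for terms, these are continuous in $\rho$ and depend only on its values on
free variables. We define $\cost_\theta$ and $\rhd_n$ on commands as before.

\begin{lemma}[Appending is Sequencing]\label{l:append}
We have
\begin{align*}
\sem{c@e}_\rho&=(r\Leftarrow\sem c_\rho;\ \sem e_\rho(r)),\\
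\sem{e'@e}_\rho(r')&=(r\Leftarrow\sem{e'}_\rho(r');\ \sem e_\rho(r)).
\end{align*}
\end{lemma}

\begin{lemma}[Steps and Normal Forms of $\lvseq$]\label{l:vseq}\hfill
\begin{enumerate}
\item \emph{Steps}: $c\to_{\bar\lambda}c'$ implies $c\rhd_1c'$, and
$c\to_{\tilde\mu}c'$ implies $c\rhd_\theta c'$.
\item \emph{Normal Forms}: if $c$ is normal, then $\cost_\theta(c)=0$.
\end{enumerate}
\end{lemma}

Here we obtain termination from $\theta=1$, for which no step is free.

\begin{proposition}[Measuring $\lvseq$]\label{p:vseq}
The map $\cost_1$ characterizes termination in $\lvseq$. Every normalizing
derivation $d$ from $c$ satisfies
$\cost_\theta(c)=|d|_{\bar\lambda}+\theta|d|_{\tilde\mu}$.
\end{proposition}

\subsection{The Two Translations}

We do not need to know how the translations act on steps or on normal forms,
because they preserve the interpretation. For $t^+$ this requires $\theta=0$,
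since the translation adds ES.

\begin{lemma}[Translations Preserve the Interpretation]\label{l:transl}\hfill
\begin{enumerate}
\item If $\theta=0$, then $\sem{t^+}_\rho=\sem t_\rho$ for all
$t\in\Lambda_{\mathsf{vsub}}$ and all $\rho$.
\item For either $\theta$, $\sem{\underline t}_\rho=\sem t_\rho$ for all kernel
terms $t$ and all $\rho$.
\end{enumerate}
\end{lemma}

\begin{corollary}[Equivalence of $\lvsub$, $\lker$, and $\lvseq$]\label{c:seq}
Points~2 and~3 of Theorem~\ref{thm:main} hold.
\end{corollary}

The first sentence of Theorem~\ref{thm:main} is contained in
Propositions~\ref{p:vsub}, \ref{p:fire}, \ref{p:shuf}, and~\ref{p:vseq}. With the
two corollaries, this gives the whole theorem.

\section{Conclusions}

The equivalence of the four calculi reduces to two numbers attached to a
normalizable term $t\in\Lambda$. The number $\cost_0(t)$ counts its
$\beta_f$-steps, its $\m$-steps, and the $\bar\lambda$-steps of
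$\underline{t^+}$. The number $\cost_1(t)-\cost_0(t)$ counts its $\e$-steps and
its $\beta_v$-steps in $\lshuf$. Rules at a distance, shuffling rules, appending,
and the passage to the kernel are all accounted for by the laws of one
commutative monad.

The argument bypasses the simulations and the confluence properties that serve as
tools in \cite{AG16}, and it does not reprove them. They remain of interest when
one wants to compare the syntax of reducts in the different calculi.

\begin{thebibliography}{99}
\bibitem{AGK18} Accattoli, B., Graham-Lengrand, S., Kesner, D.: Tight typings and
split bounds. ICFP (2018). arXiv:1807.02358
\bibitem{AG16} Accattoli, B., Guerrieri, G.: Open call-by-value. APLAS, LNCS
10017, 206--226 (2016). Extended version: arXiv:1609.00322
\bibitem{AG18} Accattoli, B., Guerrieri, G.: Types of fireballs. APLAS (2018).
arXiv:1808.10389
\bibitem{AG22} Accattoli, B., Guerrieri, G.: The theory of call-by-value
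solvability. ICFP (2022). arXiv:2207.08697
\bibitem{AP12} Accattoli, B., Paolini, L.: Call-by-value solvability, revisited.
FLOPS (2012)
\bibitem{AS15} Accattoli, B., Sacerdoti Coen, C.: On the relative usefulness of
fireballs. LICS (2015). arXiv:1505.03791
\bibitem{BKM26} Barenbaum, P., Kesner, D., Milicich, M.: A quantitative
interpretation of useful call-by-value (2026). arXiv:2610.40154
\bibitem{CG14} Carraro, A., Guerrieri, G.: A semantical and operational account
of call-by-value solvability. FoSSaCS (2014)
\bibitem{dC18} de Carvalho, D.: Execution time of $\lambda$-terms via
denotational semantics and intersection types. Math. Struct. Comput. Sci. 28
(2018)
\bibitem{CH00} Curien, P.-L., Herbelin, H.: The duality of computation. ICFP
(2000)
\bibitem{DLR15} Danner, N., Licata, D.R., Ramyaa, R.: Denotational cost semantics
for functional languages with inductive types. ICFP (2015). arXiv:1506.01949
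\bibitem{Ehr12} Ehrhard, T.: Collapsing non-idempotent intersection types. CSL
(2012)
\bibitem{FR04} Filinski, A., Rohde, H.K.: A denotational account of untyped
normalization by evaluation. FoSSaCS (2004)
\bibitem{GL02} Gr\'egoire, B., Leroy, X.: A compiled implementation of strong
reduction. ICFP (2002)
\bibitem{Gue18} Guerrieri, G.: Towards a semantic measure of the execution time
in call-by-value lambda-calculus. ITRS (2018). arXiv:1812.10799
\bibitem{KMLD20} Kavvos, G.A., Morehouse, E., Licata, D.R., Danner, N.:
Recurrence extraction for functional programs through call-by-push-value. POPL
(2020). arXiv:1911.04588
\bibitem{Kes16} Kesner, D.: Reasoning about call-by-need by means of types.
FoSSaCS (2016)
\bibitem{KV22} Kesner, D., Viso, A.: Encoding tight typing in a unified
framework. CSL (2022). arXiv:2105.00564
\bibitem{Mog89} Moggi, E.: Computational lambda-calculus and monads. LICS (1989)
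\bibitem{NSH24} Niu, Y., Sterling, J., Harper, R.: Cost-sensitive computational
adequacy of higher-order recursion in synthetic domain theory (2024).
arXiv:2404.00212
\bibitem{PR99} Paolini, L., Ronchi Della Rocca, S.: Call-by-value solvability.
RAIRO Theor. Inform. Appl. 33 (1999)
\bibitem{Pit96} Pitts, A.M.: Relational properties of domains. Inf. Comput. 127,
66--90 (1996)
\bibitem{Plo75} Plotkin, G.D.: Call-by-name, call-by-value and the
$\lambda$-calculus. Theor. Comput. Sci. 1 (1975)
\bibitem{SP82} Smyth, M.B., Plotkin, G.D.: The category-theoretic solution of
recursive domain equations. SIAM J. Comput. 11(4) (1982)
\end{thebibliography}

\newpage
\appendix
\section*{Technical Appendix}

\section{Rewriting and Domains: Definitions and a Standard Result}
\label{app:background}

\paragraph{Rewriting.} A \emph{derivation} is a finite sequence of consecutive
steps, each labelled with a rule that justifies it. An expression is
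\emph{normal} if no step starts from it, and a derivation is \emph{normalizing}
if it ends in a normal expression. An expression is \emph{normalizable} if a
normalizing derivation starts from it, and \emph{strongly normalizable} if no
infinite sequence of steps does.

\paragraph{Domains.} A \emph{cpo} is a poset in which increasing sequences have
suprema. It is \emph{pointed} if it has a least element, and a map between
pointed cpos is \emph{strict} if it preserves that element. The sets $\mathbb N$,
$\{0,\theta\}$, and $\{\star\}$ are ordered by equality. We write $X+Y$ for the
disjoint union, $X_\bot$ for $X$ with a new least element, and $[X\to Y]$ for the
continuous maps under the pointwise order. Products, including the set of
valuations, are ordered componentwise.

Let $\mathbf{Cpo}_\bot$ be the category of pointed cpos and strict continuous
maps. A functor is \emph{locally continuous} if its action on morphisms is
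continuous. Scott's inverse limit construction gives the following.

\begin{theorem}[Domain Equations, \cite{SP82,Pit96}]
For every locally continuous functor
$\Phi\colon\mathbf{Cpo}_\bot^{\mathrm{op}}\times\mathbf{Cpo}_\bot\to\mathbf{Cpo}_\bot$
there is a pointed cpo $\mathbf F$ with $\mathbf F\cong\Phi(\mathbf F,\mathbf F)$.
\end{theorem}

To obtain \eqref{eq:domain}, take
\begin{align*}
\Phi(X,Y)&:=\bigl[\,(\{\star\}+X)\to
(\mathbb N\times(\{\star\}+Y)\times\{0,\theta\})_\bot\,\bigr],\\
\Phi(g,h)(\varphi)&:=(\mathrm{id}\times(\mathrm{id}+h)\times\mathrm{id})_\bot
\circ\varphi\circ(\mathrm{id}+g).
\end{align*}
The cpo $\Phi(X,Y)$ is pointed. The expression $\Phi(g,h)(\varphi)$ is strict in
$\varphi$ and continuous in $g$, $h$, and $\varphi$. Since $\Phi$ preserves
identities and composition, it is a locally continuous functor.

\section{Proofs}\label{app:proofs}

\subsection{Proofs of Section~\ref{sect:model} (A Model that Counts Steps)}

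\begin{proof}[of Lemma~\ref{l:subst}, Substitution]
By induction on $t$, for all $\rho$ such that $\sem u_\rho=\ret(a,\theta)$. If
$t=x$, both sides are $\ret(a,\theta)$. If $t=y\ne x$, both are
$\ret(\rho(y),\theta)$. For an application, use the induction hypothesis on both
subterms.

For $\lambda y.s$ and $s\esub y{s'}$, choose $y\notin\fv(u)\cup\{x\}$. Every
$\rho[y\mapsto b]$ then satisfies the hypothesis on $u$, so by induction
\[
\sem{s\isub xu}_{\rho[y\mapsto b]}=\sem s_{\rho[x\mapsto a][y\mapsto b]}
\qquad\text{for all }b\in\mathbf V.
\]
This settles the abstraction. Together with the induction hypothesis for $s'$ at
$\rho$, it settles the ES. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:eq}, Equations of the Model]\hfill
\begin{enumerate}
\item By (U) and (T),
\[
\sem{(\lambda x.t)u}_\rho
=((a,p)\Leftarrow\sem u_\rho;\ 1+p+\sem t_{\rho[x\mapsto a]})
=1+\sem{t\esub xu}_\rho.
\]
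With $a:=\semv v_\rho$, (U) and Lemma~\ref{l:subst} give
\[
\sem{t\esub xv}_\rho=\theta+\sem t_{\rho[x\mapsto a]}=\theta+\sem{t\isub xv}_\rho.
\]

\item For each of the three contexts $G$ there is a map $K_\rho$, depending only
on $G$ and on the restriction of $\rho$ to $\fv(s)$, such that
\begin{equation}\label{eq:frame}
\sem{G\plug{t'}}_\rho=(r\Leftarrow\sem{t'}_\rho;\ K_\rho(r))
\qquad\text{for all }t'.
\end{equation}
For $\hole s$ and $s\esub y\hole$ this is the defining clause. For $s\hole$ it is
the defining clause followed by (C). Since $x\notin\fv(s)$, we have
$K_\rho=K_{\rho[x\mapsto a]}$ for all $a$. So (A) and (T) give
\begin{align*}
\sem{G\plug{t\esub xu}}_\rho
&=\bigl((a,p)\Leftarrow\sem u_\rho;\
p+(r\Leftarrow\sem t_{\rho[x\mapsto a]};\ K_{\rho[x\mapsto a]}(r))\bigr)\\
&=\sem{G\plug t\esub xu}_\rho.
\end{align*}

\item It suffices to add one layer of context at a time. For the three contexts
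$G$, use \eqref{eq:frame} and the first equality of (T). For $\hole\esub xs$, use
the second equality of (T). For $(\lambda x.\hole)s$, Point~1 and the previous
case give
\[
\sem{(\lambda x.t)s}_\rho=1+\sem{t\esub xs}_\rho
=1+n+\sem{u\esub xs}_\rho=n+\sem{(\lambda x.u)s}_\rho.
\]
This covers every layer of $E$ and of $B$. \qed
\end{enumerate}
\end{proof}

\subsection{Proofs of Section~\ref{sect:three} ($\lvsub$, $\lfire$, and $\lshuf$)}

\begin{proof}[of Lemma~\ref{l:count}, Countdown]
A strongly normalizable $t$ is normalizable. If $t$ reaches a normal form $u$ by
steps of total weight $w$, then $\kappa(t)=w+\kappa(u)<\infty$. If
$\kappa(t)<\infty$, then a sequence of steps from $t$ has at most $\kappa(t)$
steps of positive weight. An infinite one would end with infinitely many
consecutive steps of weight $0$, which is excluded. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:vsub}, Steps and Normal Forms of $\lvsub$]\hfill
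\begin{enumerate}
\item By Lemma~\ref{l:eq}.3 it is enough to treat root steps. Using
Lemma~\ref{l:eq}, float the ES of $L$ outwards one at a time, and then fire:
\begin{gather*}
L\plug{\lambda x.t}u\ \approx\ L\plug{(\lambda x.t)u}\ \rhd_1\ L\plug{t\esub xu},\\
t\esub x{L\plug v}\ \approx\ L\plug{t\esub xv}\ \rhd_\theta\ L\plug{t\isub xv}.
\end{gather*}

\item We show by induction on a normal $t$ that $\sem t_{\rho_\star}=\ret(a,p)$,
where $a=\star$ unless $t$ has the form $L\plug{\lambda y.t'}$, and $p=0$ unless
$t$ has the form $L\plug v$.
\begin{itemize}
\item \emph{Value}. This holds by definition, as $\rho_\star(x)=\star$.
\item \emph{Application}, $t=su$. Both $s$ and $u$ are normal, and $s$ is not of
the form $L\plug{\lambda y.t'}$. By induction,
$\sem s_{\rho_\star}=\ret(\star,q)$ and $\sem u_{\rho_\star}=\ret(r)$ for some
$q$ and $r$. So $\sem t_{\rho_\star}=\app(\star,r)=\ret(\star,0)$.
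\item \emph{ES}, $t=s\esub xu$. Both $s$ and $u$ are normal, and $u$ is not of
the form $L\plug v$. By induction, $\sem u_{\rho_\star}=\ret(\star,0)$. As
$\rho_\star[x\mapsto\star]=\rho_\star$, we get
$\sem t_{\rho_\star}=\sem s_{\rho_\star}$. The claim passes from $s$ to $t$,
because $t$ has each of the two forms whenever $s$ does.
\end{itemize}

\item Count the ES that lie outside all abstractions. A value has none, so the
substitution of a value leaves the count unchanged. Each $\e$-step therefore
lowers it by one. \qed
\end{enumerate}
\end{proof}

\begin{proof}[of Lemma~\ref{l:fire}, Steps and Normal Forms of $\lfire$]\hfill
\begin{enumerate}
\item By induction on the fireball. For variables and abstractions this is the
definition, since $\theta=0$. For an inert term $if$, the induction hypothesis
gives $\sem{if}_{\rho_\star}=\app(\star,(a,0))=\ret(\star,0)$.

\item At the root, let $\sem f_{\rho_\star}=\ret(a,0)$ by Point~1. Since
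$\theta=0$, Lemma~\ref{l:subst} applies to $f$ at $\rho_\star$, and
\[
\sem{(\lambda x.s)f}_{\rho_\star}=1+\sem s_{\rho_\star[x\mapsto a]}
=1+\sem{s\isub xf}_{\rho_\star}.
\]
The equality extends to contexts $W$ by (T), because the clause for application
evaluates both subterms at the same valuation $\rho_\star$.

\item By Point~1 it suffices to show, by induction, that a normal $t$ is a
fireball. Values are fireballs. If $t=su$, then $s$ and $u$ are normal, hence
fireballs. As $t$ is not a $\beta_f$-redex, $s$ is inert, and so is $t$. \qed
\end{enumerate}
\end{proof}

\begin{proof}[of Lemma~\ref{l:shuf}, Steps and Normal Forms of $\lshuf$]\hfill
\begin{enumerate}
\item By Lemma~\ref{l:eq}.3 it is enough to treat root steps. For $\beta_v$ we
have $(\lambda x.t)v\rhd_1t\esub xv\rhd_\theta t\isub xv$. Both $\sigma$-rules
have the shape $G\plug{(\lambda x.t)u}\mapsto(\lambda x.G\plug t)u$, where $G$ is
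$\hole s$ or $v\hole$ and $x$ is not free in $G$. By Lemma~\ref{l:eq},
\[
G\plug{(\lambda x.t)u}\ \rhd_1\ G\plug{t\esub xu}\ \approx\ G\plug t\esub xu
\]
and $(\lambda x.G\plug t)u\rhd_1G\plug t\esub xu$. The two sides of the rule thus
have the same interpretation.

\item We show by induction on a normal $t$ that $\sem t_{\rho_\star}=(k(t),r)$
for some $r$, where $r=(\star,0)$ if $t$ is neither a value nor a $\beta$-redex.
\begin{itemize}
\item \emph{Value}. This holds by definition.
\item \emph{$\beta$-Redex}, $t=(\lambda x.s)u$. Both $s$ and $u$ are in balanced
position, hence normal. Since neither $\beta_v$ nor $\sigma_3$ applies to $t$,
the term $u$ is neither a value nor a $\beta$-redex. So
$\sem u_{\rho_\star}=(k(u),(\star,0))$ and
$\sem t_{\rho_\star}=k(u)+1+\sem s_{\rho_\star}$. We conclude by the induction
hypothesis for $s$.
\item \emph{Other Application}, $t=su$ with $s$ not an abstraction. Both $s$ and
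$u$ are normal. Since $\sigma_1$ does not apply, $s$ is not a $\beta$-redex. So
$\sem s_{\rho_\star}=(k(s),(\star,q))$ for some $q$, by definition if $s$ is a
variable and by induction otherwise. The induction hypothesis for $u$ now gives
$\sem t_{\rho_\star}=(k(s)+k(u),(\star,0))$.
\end{itemize}

\item This fact is due to \cite{CG14}, and we include a proof. Let $P(x):=2$,
$P(\lambda x.t):=P(t)+1$, and $P(tu):=P(t)P(u)$. Then $P\ge2$, and each clause is
strictly increasing in the measures of the subterms. In a root $\sigma$-step, put
$g:=P(s)$ for $\sigma_1$ and $g:=P(v)$ for $\sigma_3$. The measure goes from
$(gP(t)+g)P(u)$ to $(gP(t)+1)P(u)$, which is smaller. \qed
\end{enumerate}
\end{proof}

\begin{proof}[of Propositions~\ref{p:vsub}, \ref{p:fire}, and~\ref{p:shuf}]
Apply Lemma~\ref{l:count} with $\kappa=\cost_\theta$, taking $\theta=0$ for
$\lfire$. The weights are $1$ for $\m$ and $\beta_f$, $\theta$ for $\e$,
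$1+\theta$ for $\beta_v$, and $0$ for $\sigma$. The hypotheses are given by
Lemmas~\ref{l:vsub}, \ref{l:fire}, and~\ref{l:shuf}, respectively. For the
formulas, add the weights along $d$ to the cost of its final normal form. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{c:three}]
By the three propositions, in each of the three calculi $t$ is normalizable iff
$\cost_0(t)<\infty$. In that case their formulas give
\[
|d_1|=\cost_0(t)=|d_2|_\m,\qquad
|d_3|_{\beta_v}=\cost_1(t)-\cost_0(t)=|d_2|_\e.
\]
Proposition~\ref{p:shuf} with $\theta=0$ also gives
$|d_3|_{\beta_v}\le\cost_0(t)$, that is, $|d_2|_\e\le|d_1|$. Since
$|d_2|=|d_1|+|d_2|_\e$, we obtain $|d_1|\le|d_2|\le2|d_1|$. \qed
\end{proof}

\subsection{Proofs of Section~\ref{sect:seq} ($\lvsub$, $\lker$, and $\lvseq$)}

\begin{proof}[of Lemma~\ref{l:append}, Appending is Sequencing]
By mutual induction on $c$ and $e'$. For $c=\cmd v{e'}$, use the induction
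hypothesis for $e'$ at $r'=(\semv v_\rho,\theta)$. For $e'=\epsilon$, use (U).
For $e'=v\cdot e''$, use the induction hypothesis and (A). For
$e'=\tilde\mu x.c$ with $x\notin\fv(e)$, the induction hypothesis and (T) give
\begin{align*}
\sem{e'@e}_\rho(a,p)&=p+(r\Leftarrow\sem c_{\rho[x\mapsto a]};\ \sem e_\rho(r))\\
&=(r\Leftarrow\sem{e'}_\rho(a,p);\ \sem e_\rho(r)),
\end{align*}
as required. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:vseq}, Steps and Normal Forms of $\lvseq$]\hfill
\begin{enumerate}
\item Let $a:=\semv v_\rho$. For a root $\bar\lambda$-step, (T) and
Lemma~\ref{l:append} give
\begin{align*}
\sem{\cmd{\lambda x.c}{v\cdot e}}_\rho
&=(r\Leftarrow1+\theta+\sem c_{\rho[x\mapsto a]};\ \sem e_\rho(r))\\
&=1+(r\Leftarrow\sem{\tilde\mu x.c}_\rho(a,\theta);\ \sem e_\rho(r))\\
&=1+\sem{\cmd v{(\tilde\mu x.c)@e}}_\rho.
\end{align*}
For a root $\tilde\mu$-step,
\[
\sem{\cmd v{\tilde\mu x.c}}_\rho=\theta+\sem c_{\rho[x\mapsto a]}
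=\theta+\sem{c\isub xv}_\rho.
\]
The last equality is proved like Lemma~\ref{l:subst}, together with its analogues
for values and environments. The variable $x$ yields $a$ on both sides. Under a
binder $y\notin\fv(v)\cup\{x\}$ the induction hypothesis applies, since
$\semv v_{\rho[y\mapsto b]}=a$ for all $b$. The remaining clauses do not change
the valuation.

As for contexts, suppose that $c\rhd_nc'$. Then
$\sem{\tilde\mu x.c}_\rho(r)=n+\sem{\tilde\mu x.c'}_\rho(r)$ for all $\rho$ and
$r$. By (T), this relation between two environments survives prefixing both with
the same value. So it yields $\rhd_n$ between the commands obtained by adding one
layer of $C$, and we conclude by induction on $C$.

\item By induction on $c=\cmd v{v_1\cdot\ldots\cdot v_n\cdot e}$, where $e$ is
$\epsilon$ or $\tilde\mu x.c'$. If $n=0$, normality forces $e=\epsilon$, and the
cost is $0$. If $n>0$, normality forces $v$ to be a variable, so
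$\sem c_{\rho_\star}=\sem e_{\rho_\star}(\star,0)$. For $e=\epsilon$ this is
$\ret(\star,0)$. For $e=\tilde\mu x.c'$ it is $\sem{c'}_{\rho_\star}$, and $c'$
is normal, so the induction hypothesis applies. \qed
\end{enumerate}
\end{proof}

\begin{proof}[of Proposition~\ref{p:vseq}]
By Lemma~\ref{l:vseq}, Lemma~\ref{l:count} applies to $\kappa=\cost_1$ with all
weights equal to $1$. For either $\theta$, the formula follows by applying
Lemma~\ref{l:vseq} to each step of $d$ and to its final command. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:transl}, Translations Preserve the Interpretation]
Both points are by induction on $t$, for all $\rho$.
\begin{enumerate}
\item Only application is not translated homomorphically. All prices are $0$ and
$x$ is fresh, so the induction hypothesis and (U) give
\[
\sem{(t^+x)\esub x{u^+}}_\rho
=((a,0)\Leftarrow\sem u_\rho;\ (b,0)\Leftarrow\sem t_\rho;\ \app(b,(a,0))).
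\]
By (C), this is $\sem{tu}_\rho$.

\item We prove at the same time that $\semv{v^\bullet}_\rho=\semv v_\rho$. This
is clear for a variable, and for an abstraction it follows from the induction
hypothesis on the body. Hence
$\sem{\underline v}_\rho=\ret(\semv v_\rho,\theta)=\sem v_\rho$. In the other two
cases, Lemma~\ref{l:append}, the induction hypothesis, and (U) give
\begin{align*}
\sem{\underline{tv}}_\rho
&=((b,q)\Leftarrow\sem t_\rho;\ \app(b,(\semv v_\rho,\theta)))=\sem{tv}_\rho,\\
\sem{\underline{t\esub xu}}_\rho
&=((a,p)\Leftarrow\sem u_\rho;\ p+\sem t_{\rho[x\mapsto a]})=\sem{t\esub xu}_\rho,
\end{align*}
as required. \qed
\end{enumerate}
\end{proof}

\begin{proof}[of Corollary~\ref{c:seq}]
A kernel term has the same derivations in $\lker$ as in $\lvsub$, so
Proposition~\ref{p:vsub} applies to $\lker$.

For Point~2, Lemma~\ref{l:transl}.1 gives $\cost_0(t^+)=\cost_0(t)$. By
Proposition~\ref{p:vsub}, $t$ is normalizable iff $t^+$ is, and then
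$|d|_\m=\cost_0(t)=|d'|_\m$.

For Point~3, Lemma~\ref{l:transl}.2 gives
$\cost_\theta(\underline t)=\cost_\theta(t)$ for both $\theta$. By
Propositions~\ref{p:vsub} and~\ref{p:vseq} with $\theta=1$, $t$ is normalizable
iff $\underline t$ is. In that case
$|d|_\m+\theta|d|_\e=|d'|_{\bar\lambda}+\theta|d'|_{\tilde\mu}$ for $\theta=0$
and for $\theta=1$, which yields both equalities. \qed
\end{proof}

\end{document}
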